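\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}[1]{\dot B^{#1}_{2,1}}
\newcommand{\Bi}[1]{\dot B^{#1}_{2,\infty}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\dq}{\dot\Delta_q}
\newcommand{\dv}{\operatorname{div}}

\title{Optimal Besov spaces for global classical solutions\\ of partially dissipative hyperbolic balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

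\begin{abstract}
We study hyperbolic balance laws in $d\ge2$ space dimensions which have a dissipative entropy and satisfy the Shizuta--Kawashima condition. A perturbation of an equilibrium gives a global classical solution if it is small in $\B{d/2}\cap\B{d/2+1}$ and its conserved part is small in $\Bi{d/2-1}$. We then show that none of these exponents can be improved. The main step is to construct, for each $s>d/2-1$, a system with quadratic fluxes and quadratic entropy for which smooth compactly supported data, arbitrarily small in $\B{s}$ and in all higher norms, have no global classical solution.
\end{abstract}

\noindent\textbf{Keywords:} balance laws; dissipative entropy; critical Besov spaces; blow-up.

\noindent\textbf{AMS subject classification:} 35L60, 35L45, 35B44.

\section{Introduction}
This paper deals with the Cauchy problem
\begin{equation}\label{BL}
U_t+\sum_{j=1}^dF^j(U)_{x_j}=G(U),\qquad U(0,x)=U_0(x),\quad x\in\R^d.
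\end{equation}
The unknown takes values in an open convex set $\mathcal O\subset\R^N$, on which $F^j$ and $G$ are smooth. The source acts on only some of the components. It nevertheless prevents the formation of shocks near an equilibrium $\bar U$, provided that the system has a dissipative entropy and satisfies the Shizuta--Kawashima ([SK]) condition. For data small in $H^s$ with $s>1+d/2$, this is due to Hanouzet and Natalini \cite{HN} and Yong \cite{Y}; see also \cite{KY,KY2,BHN,BZ}. Xu and Kawashima \cite{XK} reached the critical space $B^\sigma_{2,1}$. Here and below $\sigma=1+d/2$.

Later work has weakened the assumption on the low frequencies. For $d\ge2$, Crin-Barat and Danchin \cite{CD} obtained global solutions for data small in $\B{d/2-1}\cap\B{\sigma}$. Shou, Xu and Zhang \cite{SXZ} treated the conserved and dissipative components separately in an $L^p$ setting. For $p=2$ they ask their low frequencies to be small in $\B{d/2-1}$ and $\B{d/2}$, respectively. Under additional conditions on the fluxes, which hold for the damped Euler equations, smallness in $\B{d/2}\cap\B{\sigma}$ alone is enough \cite{CD,CSZ}.

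It is natural to ask how far one can go with no additional condition. We are not aware of an earlier example showing that the index $d/2-1$ is a true barrier. Steepening of a wave does not provide one, because relaxation smooths out weak shocks. A counterexample must amplify an arbitrarily small and slowly varying perturbation to a fixed size, while its entropy is being dissipated. We construct such examples, and we prove global existence in the largest space of the $L^2$-based Besov scale that they leave possible.

\subsection{Problem setting}
Let $\mathcal M$ be the space of vectors orthogonal to all values of $G$. We write $U=(U_1,U_2)$ according to $\R^N=\mathcal M\oplus\mathcal M^\perp$, so that $U_1$ is the conserved part.

\begin{defn}[\cite{KY}]\label{entropy}
A smooth function $\eta$ on $\mathcal O$ is an entropy for \eqref{BL} if:
\begin{itemize}
\item $D^2\eta$ is positive definite and the matrices $DF^j(D^2\eta)^{-1}$ are symmetric;
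\item $G(U)=0$ if and only if $\nabla\eta(U)\in\mathcal M$;
\item where $G=0$, the matrix $DG(D^2\eta)^{-1}$ is symmetric and nonpositive, with kernel $\mathcal M$.
\end{itemize}
\end{defn}

If an entropy exists, then $U\mapsto V=(U_1,\nabla_{U_2}\eta(U))$ is a diffeomorphism which brings \eqref{BL} to the normal form
\begin{equation}\label{NF}
A^0(V)V_t+\sum_{j=1}^dA^j(V)V_{x_j}=H(V);
\end{equation}
see \cite{KY,KY2} and \cite[Section 1.1]{XK}. All the matrices are symmetric, $A^0$ is positive definite and block diagonal, and $H=(0,H_2)$ vanishes exactly when $V_2=0$. Let $\bar V$ correspond to an equilibrium $\bar U$. Then $L=-DH(\bar V)=\operatorname{diag}(0,L_2)$ with $L_2$ symmetric and positive definite. Put $\bar A^0=A^0(\bar V)$ and $A(\xi)=\sum_j\xi_jA^j(\bar V)$.

\begin{defn}[\cite{SK}]
The [SK] condition holds at $\bar U$ if no nonzero $\psi\in\mathcal M$ satisfies $\lambda\bar A^0\psi+A(\omega)\psi=0$ with $\lambda\in\R$ and $|\omega|=1$.
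\end{defn}

\begin{prop}[\cite{SK,UKS}]\label{SKprop}
Under the [SK] condition there is a smooth real matrix $K(\omega)$, $|\omega|=1$, such that $K(\omega)\bar A^0$ is skew-symmetric and the symmetric part of $K(\omega)A(\omega)+L$ is positive definite. Moreover, $S(t,\xi)=\exp\{-t(\bar A^0)^{-1}(iA(\xi)+L)\}$ satisfies
$|S(t,\xi)|\le Ce^{-ct|\xi|^2/(1+|\xi|^2)}$ for $t\ge0$.
\end{prop}

\subsection{Main results}
Let $X$ be the space of continuous functions $Z=(Z_1,Z_2)$ which vanish at infinity and for which
\[
\|Z\|_X=\|Z_1\|_{\Bi{d/2-1}}+\|Z\|_{\B{d/2}}+\|Z\|_{\B\sigma}<\infty .
\]

\begin{thm}\label{T1}
Let $d\ge2$. Assume that \eqref{BL} has an entropy and satisfies the [SK] condition at $\bar U$. There exist $\delta_0,C>0$ such that, if $\|U_0-\bar U\|_X\le\delta_0$, then \eqref{BL} has a unique solution $U\in\mathcal C^1(\R_+\times\R^d)$. It satisfies $U-\bar U\in\mathcal C(\R_+;X)$ and, for all $t\ge0$,
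\begin{equation}\label{est}
\|U_1-\bar U_1\|_{\Bi{d/2-1}}+(1+t)^{1/2}\|U-\bar U\|_{\B{d/2}}+(1+t)\|(\nabla U,G(U))\|_{\B{d/2}}\le C\|U_0-\bar U\|_X .
\end{equation}
\end{thm}

\begin{rem}
For $d\ge2$, the space $X$ contains $B^\sigma_{2,1}$, the space $\B{d/2-1}\cap\B\sigma$ of \cite{CD}, and the $p=2$ space of \cite{SXZ}. It also contains conserved components of the form $\delta(1+|x|^2)^{-1/2}$, which lie in none of them. The decay in \eqref{est} needs no further assumption on the data. Spaces of $\ell^\infty$ type were used in a similar way for the incompressible \cite{CP} and compressible \cite{De} Navier--Stokes equations.
\end{rem}

The second theorem is the principal result of the paper.

\begin{thm}\label{T2}
Let $d\ge3$ and $s_*=d/2-1$, or let $d=2$ and $s_*=2/m$ with any integer $m\ge3$. There is a system \eqref{BL} on $\mathcal O=\R^N$, whose fluxes are polynomials of degree two, with the following properties.
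\begin{itemize}
\item[(i)] The function $|U|^2/2$ is an entropy, and $\langle U,G(U)\rangle\le-\frac12|U_2|^2$ on $\R^N$. The [SK] condition holds at every equilibrium, and $\bar U=0$ is one of them.
\item[(ii)] There is a sequence of data in $\mathcal C_c^\infty(\R^d)$ which is bounded in $\Bi{s_*}$ and tends to zero in $\B s$ for every $s>s_*$, such that none of these data has a solution in $\mathcal C^1(\R_+\times\R^d)$.
\end{itemize}
\end{thm}

Thus the additional conditions of \cite{CD,CSZ} cannot be dropped. For $d\ge3$, smallness in $\Bi{d/2-1}$ cannot even be replaced by boundedness, however small the higher norms are.

These results lead to a classification. We use the superscripts $\ell$ and $h$ for low and high frequencies. Call the norm
\begin{equation}\label{hyb}
\|Z_1\|^\ell_{\dot B^{s_1}_{2,r_1}}+\|Z_2\|^\ell_{\dot B^{s_2}_{2,r_2}}+\|Z\|^h_{\dot B^{s_3}_{2,r_3}},\qquad s_1\le s_2,\quad 1\le r_i\le\infty,
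\end{equation}
\emph{admissible} if the following holds for every system with an entropy which satisfies the [SK] condition at $\bar U$. All $\mathcal O$-valued data $\bar U+Z$, with $Z$ in the Schwartz class and small enough in this norm, have a global $\mathcal C^1$ solution.

\begin{thm}\label{T3}
Let $d\ge2$. The norm \eqref{hyb} is admissible if and only if all three of the following conditions hold:
\[
\text{\rm(a)}\ s_1\le\tfrac d2-1;\qquad
\text{\rm(b)}\ s_2<\tfrac d2\ \text{ or }\ (s_2,r_2)=(\tfrac d2,1);\qquad
\text{\rm(c)}\ s_3>\sigma\ \text{ or }\ (s_3,r_3)=(\sigma,1).
\]
In particular, $\|\cdot\|_X$ is the weakest admissible norm of this form.
\end{thm}

\begin{rem}
To prove Theorem \ref{T2} we choose a solution first and then find a system that it solves. This strategy is due to Tao \cite{T1}, who used it for wave systems. In our problem the solution tends to $\bar U$ as $t\to-\infty$ and the flux must be smooth at $\bar U$, so we need an algebraic construction. Passing to monomials in order to obtain an energy-preserving quadratic nonlinearity is an idea from the theory of ODE embeddings \cite{T2,TL}. Radial vector fields were used by Plech\'a\v c and \v Sver\'ak \cite{PS} to study singularities of a parabolic model of the Navier--Stokes equations.
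\end{rem}

\begin{rem}
We do not determine the low-frequency threshold for $d=1$, since the construction uses a term with coefficient $d-1$. We also do not treat $L^p$-based norms with $p\ne2$. The systems of Theorem \ref{T2} have many components and are not physical models. For $d=2$ they depend on $m$.
\end{rem}

Sections \ref{s2} and \ref{s3} collect the tools. Theorem \ref{T1} is proved in Section \ref{s4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{s5}. Section \ref{s6} gives an application. Two algebraic lemmas are proved in the Appendix.

\medskip\noindent\textbf{Notations.} We write $\jt=1+t$ and $\partial_j=\partial_{x_j}$. The letters $c,C$ denote positive constants. We fix $\vartheta\in\mathcal C_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball and set $\vartheta_R=\vartheta(\cdot/R)$. A quadratic map is one whose components are quadratic forms.

\section{Littlewood--Paley theory and functional spaces}\label{s2}
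Let $(\dq)_{q\in\mathbb Z}$ be a homogeneous dyadic decomposition, with $\dq$ localizing to $\frac342^q\le|\xi|\le\frac832^q$. The norm of $\dot B^s_{2,r}$ is the $\ell^r$ norm of $(2^{qs}\|\dq f\|_{L^2})_q$. The superscripts $\ell$ and $h$ restrict it to $q\le0$ and $q>0$. Recall that $\B{d/2}\hookrightarrow L^\infty$ and $B^\sigma_{2,1}=L^2\cap\B\sigma$. The next estimates are standard; see \cite[Chapter 2]{BCD} and \cite[Section 2]{XK}.

\begin{prop}\label{calc}
Let $d\ge2$, $0<s\le\sigma$, $s'\ne s''$ and $0<\theta<1$. Then
\begin{gather*}
\|f\|_{\B{(1-\theta)s'+\theta s''}}\le C\|f\|_{\Bi{s'}}^{1-\theta}\|f\|_{\Bi{s''}}^\theta,\qquad
\|fg\|_{\B s}\le C\big(\|f\|_{L^\infty}\|g\|_{\B s}+\|g\|_{L^\infty}\|f\|_{\B s}\big),\\
\|fg\|_{\Bi{d/2-1}}\le C\|f\|_{\B{d/2}}\|g\|_{\Bi{d/2-1}},\qquad
\sum_q2^{q\sigma}\|[f,\dq]\partial_jg\|_{L^2}\le C\|f\|_{\B\sigma}\|g\|_{\B\sigma}.
\end{gather*}
If $\Phi$ is smooth near $0$, $\Phi(0)=0$, and $f$ is small in $\B{d/2}$, then $\|\Phi(f)\|_{\B s}\le C\|f\|_{\B s}$. If also $D\Phi(0)=0$, then $\|\Phi(f)\|_{\B s}\le C\|f\|_{L^\infty}\|f\|_{\B s}$.
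\end{prop}

\begin{lem}\label{symbol}
Let $0<s_*<d/2$ and $\lambda\ge1$. Suppose that $|\partial^\beta f(x)|\le C_\beta(\lambda+|x|)^{s_*-d/2-|\beta|}$ for all $\beta$. Then $\|f\|_{\Bi{s_*}}\le C$ and $\|f\|_{\B s}\le C_s\lambda^{s_*-s}$ for $s>s_*$, with constants independent of $\lambda$.
\end{lem}
\begin{proof}
Use a dyadic partition of unity to write $f=\sum_{i\ge0}f_i$, with $f_i$ supported where $\lambda+|x|$ is comparable to $\lambda_i=2^i\lambda$. For every $k>0$ we have $\|\dq f_i\|_{L^2}\le C_k\lambda_i^{s_*}\min\{1,(2^q\lambda_i)^{-k-s_*}\}$. Summation in $i$ gives $\|\dq f\|_{L^2}\le C_k2^{-qs_*}(1+2^q\lambda)^{-k}$, and both claims follow.
\end{proof}

\section{Local existence}\label{s3}
We use two known facts about \eqref{NF}.

\begin{prop}[{\cite[Theorem 1.4 and Proposition 3.1]{XK}}]\label{local}
Let $V_0-\bar V\in B^\sigma_{2,1}$, with $V_0$ taking values in a small closed ball about $\bar V$. Then \eqref{NF} has a $\mathcal C^1$ solution with
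$V-\bar V\in\mathcal C([0,T];B^\sigma_{2,1})\cap\mathcal C^1([0,T];B^{\sigma-1}_{2,1})$.
The time $T>0$ depends only on the ball and on a bound for $\|V_0-\bar V\|_{B^\sigma_{2,1}}$.
\end{prop}

\begin{prop}\label{cone}
Let $V$ and $V'$ be $\mathcal C^1$ solutions on $[0,T]\times\R^d$, and let $V$ take values in a compact set $\mathcal K$ of states. There is $c_{\mathcal K}$ such that, if $V=V'$ for $t=0$ and $|x|\le R$, then $V=V'$ for $|x|+c_{\mathcal K}t\le R$.
\end{prop}
\begin{proof}
On the compact cone, $W=V-V'$ satisfies $A^0(V)W_t+\sum_jA^j(V)W_{x_j}=O(|W|)$. Take the inner product with $W$ and integrate over the cone. The lateral boundary term has the good sign if $c_{\mathcal K}$ bounds the characteristic speeds on $\mathcal K$. Gronwall's lemma gives $W=0$.
\end{proof}

\section{\textit{A priori} estimate and global existence}\label{s4}
Set $Z=V-\bar V$ and $\mathcal A^j(Z)=A^0(V)^{-1}A^j(V)$. Let $\mathbb L=(\bar A^0)^{-1}L=\operatorname{diag}(0,\mathbb L_2)$, so that $|e^{-t\mathbb L_2}|\le Ce^{-ct}$. Since $H$ vanishes for $Z_2=0$, system \eqref{NF} reads
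\begin{equation}\label{Z}
Z_t+\sum_j\mathcal A^j(Z)Z_{x_j}+\mathbb LZ=r(Z)Z_2,\qquad r(0)=0,
\end{equation}
or equivalently
\begin{equation}\label{Zlin}
Z_t+\sum_j\mathcal A^j(0)Z_{x_j}+\mathbb LZ=\cG:=\sum_j\big(\mathcal A^j(0)-\mathcal A^j(Z)\big)Z_{x_j}+r(Z)Z_2 .
\end{equation}
Because $V_1=U_1$, the first block is a conservation law. Hence
\begin{equation}\label{G1}
\cG_1=\sum_j\partial_j\big\{Q^j(Z_1)+\tilde Q^j(Z)Z_2\big\},
\end{equation}
where $Q^j$, $DQ^j$ and $\tilde Q^j$ vanish at $0$. For a solution as in Proposition \ref{local}, put $Z_q=\dq Z$, $Z_0=Z|_{t=0}$ and
\[
E(T)=\sup_{0\le t\le T}\Big\{\|Z_1\|_{\Bi{d/2-1}}+\jt\|Z\|_{\B\sigma}+\jt\|Z_2\|_{\B{d/2}}\Big\},\qquad M=\|Z_0\|_X+E(T)^2 .
\]

\begin{prop}\label{apriori}
There exist $\delta_1,C_1>0$, independent of $T$, such that $E(T)\le\delta_1$ implies
\[
E(T)+\sum_{q>0}2^{q\sigma}\sup_{t\le T}\|Z_q\|_{L^2}\le C_1M .
\]
\end{prop}

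We write $E=E(T)$ and assume that it is small. Interpolation gives
\begin{equation}\label{int}
\|Z_1\|_{\B s}\le CE\jt^{-(s+1-d/2)/2}\quad(\tfrac d2-1<s\le\sigma),\qquad\|Z\|_{\B{d/2}}\le CE\jt^{-1/2}.
\end{equation}
Proposition \ref{calc} then yields
\begin{equation}\label{nl}
\begin{gathered}
\|(\cG,\tilde Q^j(Z)Z_2)\|_{\B{d/2}}\le CE^2\jt^{-3/2},\\
\|Q^j(Z_1)\|_{\B{(d-1)/2}}\le CE^2\jt^{-3/4},\qquad\|Q^j(Z_1)\|_{\B{(d+1)/2}}\le CE^2\jt^{-5/4}.
\end{gathered}
\end{equation}
We also introduce
\begin{equation}\label{sharp}
Z^\sharp(t)=e^{-t\mathbb L_2}Z_2(0)+\int_0^te^{-(t-\tau)\mathbb L_2}\cG_2\,d\tau,\qquad\text{so that}\quad\|Z^\sharp(t)\|_{\B{d/2}}\le CM\jt^{-3/2}.
\end{equation}

\begin{lem}\label{low}
For $t\le T$ we have $\|Z_1\|^\ell_{\Bi{d/2-1}}+\jt\|Z\|^\ell_{\B\sigma}\le CM$.
\end{lem}
\begin{proof}
For $|\xi|\le3$ and $f=(f_1,f_2)$ we claim that
\[
\big|S(t,\xi)f-(0,e^{-t\mathbb L_2}f_2)\big|\le Ce^{-c|\xi|^2t}\big(|f_1|+|\xi||f_2|\big).
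\]
If $f_2=0$, this is Proposition \ref{SKprop}. If $f_1=0$, the difference vanishes at $t=0$ and solves the linear system with a forcing term of size $C|\xi|e^{-ct}|f_2|$. The claim then follows from the same proposition and Duhamel's formula.

Apply the claim to \eqref{Zlin}, and use \eqref{G1} and \eqref{nl}. For $q\le0$ we obtain
\begin{multline*}
2^{q(d/2-1)}\big\|\dq\big(Z-(0,Z^\sharp)\big)(t)\big\|_{L^2}\le Ce^{-c4^qt}\|Z_0\|_X\\
+CE^2\int_0^te^{-c4^q(t-\tau)}\Big(\min\{2^{q/2}\tau^{-3/4},2^{-q/2}\tau^{-5/4}\}+\langle\tau\rangle^{-3/2}\Big)d\tau .
\end{multline*}
The substitution $\tau'=4^q\tau$ turns the first part of the integral into
\[
\int_0^{4^qt}e^{-c(4^qt-\tau')}\min\{\tau'^{-3/4},\tau'^{-5/4}\}\,d\tau'\le C\langle4^qt\rangle^{-5/4}.
\]
Splitting at $t/2$ bounds the second part by $C\langle4^qt\rangle^{-3/2}$. So the right side is at most $CM\langle4^qt\rangle^{-5/4}$. The lemma follows from \eqref{sharp} and $\sum_{q\le0}4^q\langle4^qt\rangle^{-5/4}\le C\jt^{-1}$.
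\end{proof}

The high frequencies are handled by the method of \cite{XK,CD}.

\begin{lem}\label{high}
For $t\le T$ we have $\jt\|Z\|^h_{\B\sigma}+\sum_{q>0}2^{q\sigma}\sup_{\tau\le T}\|Z_q(\tau)\|_{L^2}\le CM$.
\end{lem}
\begin{proof}
Let $q>0$. Applying $A^0(V)\dq$ to \eqref{Z} gives
\begin{multline*}
A^0(V)\partial_tZ_q+\sum_jA^j(V)\partial_jZ_q+LZ_q\\
=A^0(V)\Big\{\sum_j[\mathcal A^j(Z),\dq]\partial_jZ+\dq(r(Z)Z_2)\Big\}+(\bar A^0-A^0(V))\mathbb LZ_q .
\end{multline*}
Define
\[
\rho_q=\|Z\|_{W^{1,\infty}}\|Z_q\|_{L^2}+\sum_j\|[\mathcal A^j(Z),\dq]\partial_jZ\|_{L^2}+\|\dq(r(Z)Z_2)\|_{L^2}+2^{-q}\|\dq\cG\|_{L^2}.
\]
Since $|Z_t|\le C(|Z|+|\nabla Z|)$, the energy method gives
\begin{equation}\label{h1}
\frac d{dt}\int\langle A^0(V)Z_q,Z_q\rangle\,dx+c\|\dq Z_2\|^2_{L^2}\le C\rho_q\|Z_q\|_{L^2}.
\end{equation}
Next, localize \eqref{Zlin} and take the Fourier transform. Multiply by $-i|\xi|^{-1}K(\omega)\bar A^0$, where $\omega=\xi/|\xi|$, and take the real part of the inner product with $\hat Z_q$. The matrix $-iK\bar A^0$ is Hermitian. By Proposition \ref{SKprop} and Young's inequality, the quantity $I_q=\frac12\int|\xi|^{-1}\langle-iK\bar A^0\hat Z_q,\hat Z_q\rangle\,d\xi$ satisfies
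\begin{equation}\label{h2}
\frac d{dt}I_q+c\|Z_q\|_{L^2}^2\le C\|\dq Z_2\|_{L^2}^2+C\rho_q\|Z_q\|_{L^2},\qquad|I_q|\le C\|Z_q\|_{L^2}^2 .
\end{equation}
Add a small fixed multiple of \eqref{h2} to \eqref{h1}. The resulting functional is equivalent to $\|Z_q\|^2_{L^2}$, whence
\[
\|Z_q(t)\|_{L^2}\le Ce^{-ct}\|Z_q(0)\|_{L^2}+C\int_0^te^{-c(t-\tau)}\rho_q\,d\tau .
\]
Proposition \ref{calc}, \eqref{int} and \eqref{nl} give $\sum_{q>0}2^{q\sigma}\rho_q\le CE^2\jt^{-3/2}$. Both bounds follow by summation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
The two lemmas control the first two terms of $E(T)$ and the sum over $q>0$. The second block of \eqref{Zlin} gives
\[
Z_2(t)=Z^\sharp(t)-\int_0^te^{-(t-\tau)\mathbb L_2}\Big(\sum_j\mathcal A^j(0)Z_{x_j}\Big)_2d\tau .
\]
Since $\|\nabla Z\|_{\B{d/2}}\le CM\jt^{-1}$, we conclude that $\|Z_2\|_{\B{d/2}}\le CM\jt^{-1}$.
\end{proof}

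\begin{proof}[Proof of Theorem \ref{T1}]
For $R\ge1$ take the data $\bar U+\vartheta_R(U_0-\bar U)$. By Proposition \ref{calc} and $V_1=U_1$, the corresponding $Z_0^R$ lies in $B^\sigma_{2,1}$ and satisfies $\|Z_0^R\|_X\le C\|U_0-\bar U\|_X$. Let $Z^R$ be the maximal solution given by Proposition \ref{local}. The function $E(T)$ is continuous and $E(0)\le\|Z_0^R\|_X$. If $\delta_0$ is small, Proposition \ref{apriori} therefore gives $E(T)\le C\|U_0-\bar U\|_X$ throughout the lifespan. In particular $Z^R$ stays small in $W^{1,\infty}$, and the basic energy estimate shows that $\|Z^R\|_{L^2}$ grows at most exponentially. So the $B^\sigma_{2,1}$ norm is bounded on bounded time intervals, and $Z^R$ is global.

By Proposition \ref{cone}, on any compact set $Z^R$ is independent of $R$ for large $R$. The limit $Z$ is thus a $\mathcal C^1$ solution, and the same proposition gives uniqueness. The functions $Z^R$ are uniformly bounded, so $\dq Z^R\to\dq Z$ pointwise. By Fatou's lemma, the bounds of Proposition \ref{apriori} pass to the limit. So does \eqref{est}, which for $Z^R$ follows from \eqref{int} and the composition estimate.

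It remains to see that $Z\in\mathcal C(\R_+;X)$. The gradients $\nabla Z^R$ are bounded in $\B{(d-1)/2}\hookrightarrow L^{2d}$, and $|Z_t|\le C(|Z|+|\nabla Z|)$. Hence $|Z(t)|$ is bounded by $Ce^{Ct}|Z_0|$ plus an $L^{2d}$ function. Being Lipschitz, $Z(t)$ vanishes at infinity. Next, $Z_t$ is bounded in $\B{d/2}$, and $\partial_tZ_1$ is bounded in $\B{d/2-1}$ by the conservation law. Together with $\sum_{q>0}2^{q\sigma}\sup_t\|Z_q\|_{L^2}<\infty$, this gives continuity in $X$. The same holds for $U-\bar U$, because $U_1=V_1$ and $\B{d/2}\cap\B\sigma$ is an algebra stable under composition.
\end{proof}

\section{Blow-up and optimality}\label{s5}
We look for conserved components of the form $u_\alpha=x\,g_\alpha(t,y)$, where $y=|x|^2$. They will be defined for very negative times and tend to zero as $t\to-\infty$. We use the operators
\[
P=d+2y\partial_y,\qquad\cD=4y\partial_y+2(d+2),\qquad\cL=\cD\partial_y=2\partial_yP,
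\]
for which $\dv(xg)=Pg$ and $\nabla\dv(xg)=x\cL g$. Throughout this section and the Appendix,
\[
\kappa=0,\ \ n=14\quad\text{if }d\ge3;\qquad\kappa=1/m,\ \ n=\max\{14,m+1\}\quad\text{if }d=2 .
\]
In both cases $s_*=d/2-1+2\kappa$.

\subsection{A space of profiles}
For $t\le-1$ and $y\ge0$, define the smooth function $\varphi\ge0$ by
\[
ye^{-\varphi}+|t|e^{(\kappa-1)\varphi}=1,\qquad\text{and set}\qquad a=e^{(\kappa-1)\varphi},\quad\epsilon=e^{-\kappa\varphi},\quad\zeta=y\varphi_y .
\]
Then $e^\varphi$ is comparable to $y+|t|^{1/(1-\kappa)}$. Put $\theta=|t|a\in(0,1]$. Differentiation gives $(1-\kappa\theta)\varphi_t=-a$ and $(1-\kappa\theta)\varphi_y=a\epsilon$. Thus $\zeta=(1-\theta)/(1-\kappa\theta)\in[0,1)$, and
\begin{equation}\label{rules}
\begin{gathered}
\varphi_t=-a\,\frac{1-\kappa\zeta}{1-\kappa},\qquad\varphi_y=-\epsilon\varphi_t,\qquad t\varphi_t=\frac{1-\zeta}{1-\kappa},\\
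\zeta_t=-\zeta(1-\kappa\zeta)\varphi_t,\qquad\zeta_y=(1-\zeta)(1-\kappa\zeta)\varphi_y .
\end{gathered}
\end{equation}
If $d=2$, we also have $a=\epsilon^{m-1}$.

Let $\cR_k$ be the real linear span of the bounded functions
\[
\epsilon^i\zeta^j\cos l\varphi,\qquad\epsilon^i\zeta^j\sin l\varphi,\qquad0\le i,j,l\le k,
\]
where only $i=0$ is taken if $\kappa=0$. The products of elements of $\cR_k$ and $\cR_{k'}$ span $\cR_{k+k'}$. By \eqref{rules}, we have $\varphi_t,\varphi_y\in a\cR_1$ and $y\varphi_{yy}=\zeta_y-\varphi_y\in\varphi_y\cR_2$. Hence, for $f\in a^\nu\cR_k$,
\begin{equation}\label{deg}
f_t\in a^\nu\varphi_t\cR_{k+1},\qquad f_y\in a^\nu\varphi_y\cR_{k+1},\qquad yf_y\in a^\nu\zeta\cR_{k+1},\qquad\cL f\in a^\nu\varphi_y\cR_{k+3}.
\end{equation}

\subsection{The energy identity}
We first arrange the scalar identity that the entropy imposes on the solution.

\begin{prop}\label{energy}
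There exist a basis $g=(g_1,\dots,g_{N_0})$ of $a\cR_n$, a constant symmetric positive definite matrix $\mathsf M$, a vector $\Theta$ and a function $\phi\in a^3\cR_{2n+6}$ such that
\begin{equation}\label{en}
\langle g,\;g_t-\mathsf M\cL g+2\Theta_y\rangle+\cD\phi=0 .
\end{equation}
The entries of $\Theta$ lie in $a^2\cR_n$, and those of $\Theta_y$ lie in $a^2\cR_{2n}$.
\end{prop}

\begin{proof}
From \eqref{rules} we have
\begin{equation}\label{Dmon}
\cD(a^2\epsilon^i\zeta^j)=a^2\epsilon^i\zeta^j\big\{2(d+2)-4(2-2\kappa+i\kappa)\zeta+4j(1-\zeta)(1-\kappa\zeta)\big\}.
\end{equation}

\emph{Step 1: a positive conserved density.} We find a polynomial $p_0$ such that $\cD(a^2p_0(\zeta))=a^2p_1(\zeta)$ with $p_1>0$ on all of $\R$. If $d\ge3$, take $p_0=1-4\zeta/(d+4)$. Then
\[
p_1=2(d+2)-16\zeta+\frac{48}{d+4}\zeta^2,
\]
whose discriminant is negative since $d>2$. If $d=2$, take $p_0=(1-\kappa\zeta)^{2m}-\varrho$ with $\varrho>0$. Using $m\kappa=1$, we get
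\[
p_1=8(1-\kappa\zeta)^{2m}\big\{1-(2-\kappa)\zeta+\zeta^2\big\}+8\varrho\big\{(1-\kappa)\zeta-1\big\}.
\]
The first term is nonnegative, and it is at least $c(1+\zeta^2)$ for $\zeta\le2$. The second is positive for $\zeta\ge2$. So $p_1>0$ for small $\varrho$.

After multiplying $p_0$ by a constant we may assume $p_1\ge1$. A nonnegative polynomial in one variable is a sum of two squares. Therefore
\begin{equation}\label{sos}
\cD(a^2p_0)=a^2+v_1^2+v_2^2,\qquad v_1,v_2\in a\cR_n .
\end{equation}

\emph{Step 2: the monomial basis.} Let $e$ be the vector of the nonzero functions $a\epsilon^i\zeta^j\cos l\varphi$ and $a\epsilon^i\zeta^j\sin l\varphi$ with $i,j,l\le n$. It is a basis of $a\cR_n$ (see the Appendix). For $A=a\epsilon^i\zeta^j$, the pair $A\cos l\varphi$, $A\sin l\varphi$ contributes $A^2$ to $|e|^2$. It contributes $A\cL A-4l^2\zeta\varphi_yA^2$ to $\langle e,\cL e\rangle$. Hence
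\[
-\langle e,\cL e\rangle=\sum_if_i,\qquad f_i=a^2\varphi_t\,\epsilon^{2i+1}\times(\text{a polynomial in $\zeta$ of degree}\le2n+3).
\]
Under the scaling $(t,y)\mapsto(\lambda^{1-\kappa}t,\lambda y)$, the function $f_i$ is homogeneous of degree $3(\kappa-1)-(2i+1)\kappa$. Euler's identity takes the form
\[
\cD f_i+4(1-\kappa)\partial_t(tf_i)=4c_if_i,\qquad c_i=\tfrac d2-1+(1-2i)\kappa .
\]
In both of our cases $c_i\ne0$. It follows that
\begin{equation}\label{mon}
\langle e,e_t-\cL e\rangle=\tfrac12\Pi_t+\cD\phi_1,\qquad\Pi=|e|^2+2(1-\kappa)\sum_i\frac{tf_i}{c_i},\qquad\phi_1=\sum_i\frac{f_i}{4c_i}.
\end{equation}
Here $\phi_1\in a^3\cR_{2n+4}$. By the formula for $t\varphi_t$, the function $\Pi/a^2$ is a polynomial of degree at most $2n+1$ in $\epsilon$ and at most $2n+4$ in $\zeta$.

For $j\ge1$, the right side of \eqref{Dmon} has degree exactly $j+2$ in $\zeta$ if $\kappa>0$, and exactly $j+1$ if $\kappa=0$. Removing leading terms one at a time, we obtain $\tilde\Pi\in a^2\cR_{2n+4}$ and polynomials $r_i$ of degree at most $2$ such that
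\begin{equation}\label{red}
\Pi=\cD\tilde\Pi+ab+\Pi^\sharp,\qquad b=a\sum_{i\le n}\epsilon^ir_i(\zeta)\in a\cR_n,\qquad\Pi^\sharp=a^2\sum_{n<i\le2n+1}\epsilon^ir_i(\zeta).
\end{equation}
If $\kappa=0$, there is only the term $i=0$, and $\Pi^\sharp=0$.

\emph{Step 3: the choice of $g$ and $\mathsf M$.} Let $\ell_0,\ell_1,\ell_2,\ell_3$ be the linear forms whose values at $e$ are $a,v_1,v_2,b$. For small $\tau>0$, the quadratic form
\[
\langle\Gamma\xi,\xi\rangle=\ell_0(\xi)^2+\ell_1(\xi)^2+\ell_2(\xi)^2+\tau\big\{|\xi|^2-\ell_0(\xi)\ell_3(\xi)\big\}
\]
is positive definite, because it is at least $\tau|\xi|^2-\tau^2\ell_3(\xi)^2/4$. Put $g=\Gamma^{1/2}e$ and $\mathsf M=\tau\Gamma^{-1}$. Then
\[
|g|^2=\cD(a^2p_0)+\tau(|e|^2-ab),\qquad\langle g,\mathsf M\cL g\rangle=\tau\langle e,\cL e\rangle .
\]
Since $\partial_t$ commutes with $\cD$, \eqref{mon} and \eqref{red} give
\[
\langle g,g_t-\mathsf M\cL g\rangle+\cD\phi=\tfrac\tau2\Pi^\sharp_t,\qquad\phi=-\tfrac12\partial_t(a^2p_0+\tau\tilde\Pi)-\tau\phi_1\in a^3\cR_{2n+6}.
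\]
If $d\ge3$, the proof is complete with $\Theta=0$.

\emph{Step 4: the remainder when $d=2$.} By \eqref{rules}, $\frac\tau2\Pi^\sharp_t=-\epsilon^n\varphi_yY$, where $Y/a^2$ is a polynomial of degree at most $n$ in $\epsilon$ and at most $3$ in $\zeta$. Since $a=\epsilon^{m-1}$, the functions $\epsilon^n\cos\varphi$ and $\epsilon^n\sin\varphi$ lie in $a\cR_n$. Write them as $\langle g,k_1\rangle$ and $\langle g,k_2\rangle$ with constant vectors $k_1,k_2$, and set
\[
2\Theta=k_1Y\sin\varphi-k_2Y\cos\varphi .
\]
Then $\langle g,2\Theta_y\rangle=\epsilon^n\varphi_yY$, which gives \eqref{en}. The entries of $\Theta$ lie in $a^2\cR_n$. Finally $\varphi_y=\epsilon^m(1-\kappa\zeta)/(1-\kappa)$, so those of $\Theta_y$ lie in $a^2\cR_{n+m+1}\subset a^2\cR_{2n}$.
\end{proof}

\subsection{The system}
We now pass from the scalar identity to an equation for each component.

\begin{prop}\label{quad}
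There is a quadratic map $\mathsf Q:\R^{N_0}\to\R^{N_0}$ with the following property. If $\mathsf C(\xi)=\langle\xi,\mathsf Q(\xi)\rangle$ and $h=(\nabla\mathsf C)(g)$, then
\begin{equation}\label{geq}
g_t+(d+1)h+2yh_y-(d-1)\mathsf Q(g)=\mathsf M\cL g-2\Theta_y .
\end{equation}
\end{prop}
\begin{proof}
Since $2n+6\le3(n-1)$, the function $\phi$ is a sum of products of three elements of $a\cR_{n-1}$. Each of these elements is a linear form in $g$. This gives a cubic form $\mathsf C$ with $\mathsf C(g)=\phi$, for which the entries of $h=(\nabla\mathsf C)(g)$ lie in $a^2\cR_{2n-2}$. By \eqref{deg}, the entries of
\[
f=\frac1{d-1}\big\{g_t-\mathsf M\cL g+2\Theta_y+(d+1)h+2yh_y\big\}
\]
lie in $a^2\cR_{2n}$. We have $\langle g,h\rangle=3\phi$ and $\langle g_y,h\rangle=\phi_y$, so $\langle g,h_y\rangle=2\phi_y$. Therefore
\[
\langle g,(d+1)h+2yh_y\rangle=\cD\phi+(d-1)\phi .
\]
By \eqref{en}, $\langle g,f\rangle=\phi$, that is, $\langle g,f-h/3\rangle=0$. Lemma \ref{K} gives a quadratic map $\mathsf Q_0$ with $\mathsf Q_0(g)=f-h/3$ and $\langle\xi,\mathsf Q_0(\xi)\rangle=0$ for all $\xi$. Take $\mathsf Q=\mathsf Q_0+\frac13\nabla\mathsf C$.
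\end{proof}

Write $\mathsf Q_\alpha(\xi)=\sum_{\beta,\gamma}\mathsf Q_{\alpha\beta\gamma}\xi_\beta\xi_\gamma$, with coefficients symmetric in $\beta,\gamma$. For $u=(u_1,\dots,u_{N_0})\in(\R^d)^{N_0}$ define
\[
\Psi^j(u)=\sum_{\alpha,\beta,\gamma}\mathsf Q_{\alpha\beta\gamma}\,u_\alpha^j\,\langle u_\beta,u_\gamma\rangle .
\]
At $u_\alpha=xg_\alpha$, direct differentiation gives
\[
\frac{\partial\Psi^j}{\partial u^i_\alpha}=\delta_{ij}\,y\,\mathsf Q_\alpha(g)+x_ix_j\big(h_\alpha-\mathsf Q_\alpha(g)\big).
\]
For any function $f(y)$ we have $\partial_i(yf)=2x_i(f+yf_y)$ and $\sum_j\partial_j(x_ix_jf)=x_i\{(d+1)f+2yf_y\}$. Hence
\begin{equation}\label{flux}
\sum_j\partial_j\frac{\partial\Psi^j}{\partial u^i_\alpha}=x_i\big\{(d+1)h+2yh_y-(d-1)\mathsf Q(g)\big\}_\alpha .
\end{equation}

We next realize the right side of \eqref{geq} by relaxation. Put
\[
\mathsf S=\mathsf M^{1/2},\qquad\hat p=-\mathsf SPg,\qquad p=\hat p+\mathsf S^{-1}\Theta .
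\]
The entries of $\hat p$ span $P(a\cR_n)$. The entries of $\hat p_t$ and $\Theta$ lie in $a^2\cR_{n+4}\subset a^2\cR_{2n-10}$. By Lemma \ref{V}, there are quadratic maps $B_1,B_2$ with $\hat p_t=B_1(\hat p)$ and $p=\hat p+B_2(\hat p)$. Consequently
\[
p_t+\mathsf SPg+p=\big(I+DB_2(\hat p)\big)B_1(\hat p)+B_2(\hat p).
\]
The map $\hat p\mapsto\hat p+B_2(\hat p)$ is a diffeomorphism near $0$. So, near $0$, the right side is a smooth function of $p$ which is $O(|p|^2)$. Multiply this function by a cut-off to obtain a smooth map $B$ on $\R^{N_0}$ with $|B(p)|\le|p|/4$, unchanged near $0$. Since $|\hat p|\le Ca\le C/|t|$, there is $t_0\le-1$ such that, for $t\le t_0$, $\hat p$ stays where the above map is injective and
\begin{equation}\label{peq}
p_t+\mathsf SPg=-p+B(p).
\end{equation}

Finally, choose constants $\nu_\alpha$ with $\sum_\alpha\nu_\alpha g_\alpha=a$, and set
\[
\chi(u,p)=\frac{|p|^2}{2(1+|p|^2)}\,\sin\Big(\sum_\alpha\nu_\alpha u_\alpha^1\Big),\qquad\text{so that}\quad|\chi|\le|p|/4 .
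\]
The unknown of our system is $U=(u,p,\Omega,w)$. Here $w$ is a scalar, and each $\Omega_\alpha$ is a skew-symmetric $d\times d$ matrix, with independent entries $\Omega_\alpha^{ij}$, $i<j$. With a constant $\mu>0$ to be fixed below, the system is
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tu^i_\alpha+\sum_j\partial_j\Big(\frac{\partial\Psi^j}{\partial u^i_\alpha}+\Omega_\alpha^{ij}\Big)+\partial_i(\mathsf Sp)_\alpha=0,\\
&\partial_tp+\mathsf S\dv u=-p+B(p),\\
&\partial_t\Omega^{ij}_\alpha+\partial_ju^i_\alpha-\partial_iu^j_\alpha=-\Omega^{ij}_\alpha,\\
&\partial_tw+\partial_1(\mu w^2/2)=-w-\chi(u,p).
\end{aligned}\right.
\end{equation}
The first three equations form a closed symmetric system. The functions
\begin{equation}\label{exact}
u=xg,\qquad p=\hat p+\mathsf S^{-1}\Theta,\qquad\Omega=0
\end{equation}
solve it on $(-\infty,t_0]\times\R^d$. Indeed, $\nabla(\mathsf Sp)=x(-\mathsf M\cL g+2\Theta_y)$, so the first equation follows from \eqref{geq} and \eqref{flux}. The second is \eqref{peq}. The third holds because radial fields are curl free.

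\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}
\begin{proof}[Proof of Theorem \ref{T2}]
(i) The flux $F^j$ of \eqref{sys} is the gradient of the cubic polynomial
\[
\Psi^j(u)+\sum_\alpha(\mathsf Sp)_\alpha u^j_\alpha+\sum_{\alpha,i}\Omega_\alpha^{ij}u^i_\alpha+\delta_{j1}\mu w^3/6 .
\]
So $DF^j$ is symmetric. We have $U_1=u$ and $U_2=(p,\Omega,w)$, and
\[
\langle U,G(U)\rangle\le-\tfrac34|p|^2-|\Omega|^2-w^2+\tfrac14|p||w|\le-\tfrac12|U_2|^2 .
\]
Hence $G(U)=0$ exactly when $U_2=0$. At such states $DG=\operatorname{diag}(0,-I)$, because $B$ and $\chi$ are $O(|p|^2)$. Thus $|U|^2/2$ is an entropy.

Suppose that $(v,0,0,0)$ is an eigenvector of $\sum_j\omega_jDF^j$ at an equilibrium. The rows of $p$ and $\Omega$ give $\langle v_\alpha,\omega\rangle=0$ and $v_\alpha\wedge\omega=0$ for every $\alpha$. So $v=0$, and the [SK] condition holds.

(ii) Consider the solution \eqref{exact}. At $x=0$ we have $\hat p=-d\,\mathsf Sg\ne0$, hence $p\ne0$. Also $\sum_\alpha\nu_\alpha u^1_\alpha=x_1a$. Therefore $\chi=0$ at $x=0$, and
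\[
k(t):=\partial_1\chi\big|_{x=0}=\frac{a|p|^2}{2(1+|p|^2)}\Big|_{x=0}>0\qquad(t\le t_0).
\]
Fix $\mu$ so large that $\mu k\ge\pi^2+\frac14$ on $[t_0-1,t_0]$.

Let $T>1-t_0$ and $\lambda=T^{1/(2-2\kappa)}$. At the initial time $-T$ prescribe
\[
U_0^T=\vartheta_R\cdot(u,p,0,0)|_{t=-T}\in\mathcal C_c^\infty(\R^d),\qquad R=R(T)\ge\lambda .
\]
At that time $e^{\varphi/2}$ is comparable to $\lambda+|x|$. By \eqref{deg}, each $y$-derivative of an element of $a^\nu\cR_k$ gains a factor $e^{-\varphi}$. Hence
\[
|\partial^\beta U_0^T|\le C_\beta(\lambda+|x|)^{2\kappa-1-|\beta|},
\]
uniformly in $T$ and $R$. Since $2\kappa-1=s_*-d/2$, Lemma \ref{symbol} shows that $U_0^T$ is bounded in $\Bi{s_*}$. It also shows that $U_0^T\to0$ in $\B s$ as $T\to\infty$, for every $s>s_*$.

Choose $R(T)$ so large that the cone of Proposition \ref{cone}, for the bounded solution \eqref{exact}, contains $[-T,t_0]\times\{|x|\le1\}$. Suppose that \eqref{sys} has a $\mathcal C^1$ solution on $[-T,t_0]\times\R^d$ with data $U_0^T$. Then its first three components are given by \eqref{exact} for $|x|\le1$.

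On the $x_1$-axis consider the characteristics $\dot\gamma=\mu w(t,\gamma)$ with $\gamma(-T)=x_1$. By the last equation of \eqref{sys},
\[
\ddot\gamma+\dot\gamma+\mu\chi(t,\gamma)=0,\qquad\dot\gamma(-T)=0 .
\]
For $x_1=0$ this forces $\gamma\equiv0$. The derivative $J=\partial\gamma/\partial x_1$ at $x_1=0$ equals $\exp\big(\mu\int_{-T}^t\partial_1w(\tau,0)\,d\tau\big)$, so it is positive. On the other hand $\ddot J+\dot J+\mu kJ=0$, that is,
\[
\frac{d^2}{dt^2}(e^{t/2}J)+\big(\mu k-\tfrac14\big)e^{t/2}J=0 .
\]
By Sturm's comparison theorem, $J$ vanishes in $[t_0-1,t_0]$. This is a contradiction. A translation in time completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Under (a)--(c), the norm \eqref{hyb} dominates $\|\cdot\|_X$, so it is admissible by Theorem \ref{T1}.

If (a) fails, apply Theorem \ref{T2} with $s_*<s_1$. Since $s_2\ge s_1$, the data tend to zero in the norm \eqref{hyb}.

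For (b) and (c) a simpler system suffices:
\[
\varrho_t+\dv v=0,\qquad v_t+\nabla\varrho=-v,\qquad z_t=-z,\qquad w_t+\partial_1(w^2/2)=-\frac w{1+z^2}.
\]
It has the entropy $|U|^2/2$ and satisfies the [SK] condition at $0$. Take $\varrho_0=0$, $v_0=0$, $z_0(0)=\Lambda$, $w_0(0)=0$ and $\partial_1w_0(0)=-\beta$. As in the previous proof, a global $\mathcal C^1$ solution gives a positive function $J$ with
\[
\ddot J+\frac{\dot J}{1+\Lambda^2e^{-2t}}=0,\qquad J(0)=1,\quad\dot J(0)=-\beta .
\]
We have $\dot J\le-\beta e^{-t}$ for all $t\ge0$. If $\Lambda>1$, we also have $\dot J\le-\beta e^{-1/2}$ on $[0,\log\Lambda]$. So there is no global solution if $\beta>1$ or if $\beta\log\Lambda\ge2$.

Let $\psi_0,\psi_1$ be real Schwartz functions with spectrum in $\{1\le|\xi|\le2\}$, such that $\psi_0(0)=1$, $\psi_1$ is odd and $\partial_1\psi_1(0)=-1$. If (c) fails, take
\[
z_0=0,\qquad w_0=\frac2k\sum_{q=3}^{k+2}2^{-q}\psi_1(2^qx).
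\]
Then $\beta=2$, and the norm \eqref{hyb} tends to zero as $k\to\infty$. If (b) fails, take
\[
w_0=\beta\psi_1,\qquad z_0=\frac{e^{2/\beta}}k\sum_{q=3}^{k+2}\psi_0(2^{-q}x).
\]
The norm is as small as we wish if we first choose $\beta$ small and then $k$ large.
\end{proof}

\section{Applications}\label{s6}
Consider an isentropic gas whose stress $\Sigma\in\R^{d\times d}$ obeys a relaxation law of Maxwell type (compare \cite{Y2}):
\begin{equation}\label{max}
\left\{\begin{aligned}
&\rho_t+\dv(\rho v)=0,\\
&(\rho v^i)_t+\sum_j\partial_j(\rho v^iv^j+\Sigma^{ij})+\partial_i\pi(\rho)=0,\\
&\Sigma^{ij}_t+\partial_jv^i=-\Sigma^{ij},
\end{aligned}\right.
\end{equation}
where the pressure satisfies $\pi'>0$. The equilibrium system is the Euler system. It carries sound waves, so the additional conditions of \cite{CD,CSZ} fail.

Let $\eta=\frac12\rho|v|^2+h(\rho)+\frac12|\Sigma|^2$ with $h''=\pi'/\rho$. The first two terms are the usual entropy of the Euler system. The remaining part of the $j$-th flux is the gradient of $\sum_iv^i\Sigma^{ij}$ with respect to the variables $\nabla\eta$. So $\eta$ is an entropy in the sense of Definition \ref{entropy}. For an eigenvector $(\rho',v',0)$ at $(\bar\rho,0,0)$, the last equation gives $v'=0$, and the second then gives $\rho'=0$. Thus the [SK] condition holds, and Theorem \ref{T1} applies.

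\begin{cor}
Let $d\ge2$ and $\bar\rho>0$. Suppose that $(\rho_0-\bar\rho,\rho_0v_0)$ is small in $\Bi{d/2-1}\cap\B\sigma$ and that $\Sigma_0$ is small in $\B{d/2}\cap\B\sigma$. Then \eqref{max} has a unique global classical solution, and
\[
\|(\rho-\bar\rho,v)\|_{L^\infty}\le C\jt^{-1/2},\qquad\|(\nabla\rho,\nabla v,\Sigma)\|_{L^\infty}\le C\jt^{-1}.
\]
\end{cor}

\section{Appendix}
We keep the notation of Section \ref{s5}. Let $\mathcal I_k$ be the set of integer points of $[0,k]\times[0,k]\times[-k,k]$, with first coordinate $0$ if $\kappa=0$. For $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ put $\mathbf m^\alpha=\epsilon^{\alpha_1}\zeta^{\alpha_2}e^{i\alpha_3\varphi}$. By \eqref{rules},
\[
\varphi_t\zeta_y-\varphi_y\zeta_t=(1-\kappa\zeta)\varphi_t\varphi_y\ne0,
\]
so $(\varphi,\zeta)$ are local coordinates. Hence the monomials $\mathbf m^\alpha$, $\alpha\in\mathcal I_k$, are linearly independent, and they form a basis of the complexification of $\cR_k$.

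The first lemma is a form of the classical fact that Segre--Veronese varieties are cut out by quadrics.

\begin{lem}\label{K}
Let $g$ be a basis of $a\cR_n$. Let $f$ be a vector with entries in $a^2\cR_{2n}$ such that $\langle g,f\rangle=0$. Then $f=\mathsf Q_0(g)$ for a quadratic map $\mathsf Q_0$ with $\langle\xi,\mathsf Q_0(\xi)\rangle=0$ for all $\xi$.
\end{lem}
\begin{proof}
We may work over $\mathbb C$ with the bilinear pairing and take real parts at the end. The statement is invariant under $(g,f)\mapsto(\mathsf Tg,\mathsf T^{-\top}f)$ for invertible $\mathsf T$. So we may assume $g_\alpha=a\mathbf m^\alpha$, $\alpha\in\mathcal I_n$.

Write $f_\alpha=a^2\sum_\gamma c_{\alpha\gamma}\mathbf m^{\gamma-\alpha}$, where the sum is over $\gamma\in\alpha+\mathcal I_{2n}$. The hypothesis says that $\sum_\alpha c_{\alpha\gamma}=0$ for each $\gamma$. Let $\mathbf 1_\alpha$ denote the coordinate vectors. Then $f$ is a linear combination of vectors
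\[
f^\gamma_{\alpha,\alpha'}=a^2\big(\mathbf m^{\gamma-\alpha}\mathbf 1_\alpha-\mathbf m^{\gamma-\alpha'}\mathbf 1_{\alpha'}\big),\qquad\gamma-\alpha,\ \gamma-\alpha'\in\mathcal I_{2n}.
\]
If $\beta=\gamma-\alpha-\alpha'$ belongs to $\mathcal I_n$, this vector is the value at $g$ of the map
\[
\xi\mapsto\xi_\beta(\xi_{\alpha'}\mathbf 1_\alpha-\xi_\alpha\mathbf 1_{\alpha'}),
\]
which has the required property.

In general, consider the boxes $\mathcal I_n$, $\gamma-\alpha-\mathcal I_n$ and $\gamma-\alpha'-\mathcal I_n$. The first meets the other two because $\mathcal I_{2n}=\mathcal I_n+\mathcal I_n$. The last two meet because $\alpha,\alpha'\in\mathcal I_n$. Boxes that meet pairwise have a common point $\alpha''$. Then $f^\gamma_{\alpha,\alpha'}=f^\gamma_{\alpha,\alpha''}-f^\gamma_{\alpha',\alpha''}$, and both terms are of the kind already treated.
\end{proof}

\begin{lem}\label{V}
The linear span $\mathcal B$ of the products $(Pf_1)(Pf_2)$, with $f_1,f_2\in a\cR_n$, contains $a^2\cR_{2n-10}$.
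\end{lem}
\begin{proof}
Since $y\varphi_y=\zeta$, for $f_1,f_2\in a\cR_{n-1}$ we have
\[
P(f_1\cos\varphi)P(f_2\cos\varphi)+P(f_1\sin\varphi)P(f_2\sin\varphi)-(Pf_1)(Pf_2)=4\zeta^2f_1f_2 .
\]
Hence $\zeta^2a^2\cR_{2n-2}\subset\mathcal B$. For $f\in a\cR_k$, \eqref{rules} and \eqref{deg} give
\[
Pf-df\in\zeta a\cR_{k+1},\qquad P(\zeta f)-(d+2)\zeta f\in\zeta^2a\cR_{k+1}.
\]
For $f_1,f_2\in a\cR_{n-3}$ it follows that
\[
P(\zeta f_1)Pf_2-d(d+2)\zeta f_1f_2\in\zeta^2a^2\cR_{2n-3}\subset\mathcal B,
\]
so $\zeta a^2\cR_{2n-6}\subset\mathcal B$. Finally, for $f_1,f_2\in a\cR_{n-5}$,
\[
(Pf_1)(Pf_2)-d^2f_1f_2\in\zeta a^2\cR_{2n-7}\subset\mathcal B .
\]
The products $f_1f_2$ span $a^2\cR_{2n-10}$, which proves the lemma.
\end{proof}

\end{document}
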